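\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ver}{Ver}

\begin{document}

\title[Complex multiplication from group actions]
{Jacobians with complex multiplication from group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

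\begin{abstract}
We determine which curves of large genus can have complex multiplication
forced on their Jacobian by a finite group. If a group $G$ acts on a curve
of large genus $g$ which is not dominated by a Fermat curve, then the
$G$-invariant period matrices form a space of dimension at least
$cg^2/|G|$. In particular all but finitely many curves satisfying Streit's
criterion are dominated by Fermat curves. The same holds in large genus for
the quotients $Y/H$ with complex multiplication by a double coset algebra,
provided $Y \ra Y/H$ has few branch points. The groups are arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

The Jacobian $JX$ of a complex curve $X$ of genus $g$ has \textit{complex
multiplication} if $\End_{\QQ}(JX)$ contains a commutative semisimple
algebra of dimension $2g$. The classical examples are the curves which
receive a nonconstant map from a Fermat curve $x^n+y^n=1$. We call them
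\textit{Fermat quotients}. Coleman conjectured that there are only finitely
many curves with complex multiplication in each sufficiently large genus
(see \cite{mo}), and a proof for $g \geq 1000$ is given in a recent
preprint of Chen \cite{ch}. This does not say which curves they are. In
this paper we answer that question, in large genus, for the two
group-theoretic methods by which such curves are constructed.\\

The first method is due to Carocca, Lange and Rodr\'{\i}guez \cite{clr},
who adapted a construction of Ellenberg \cite{e}. Let $Y \ra B$ be a Galois
covering with group $G$, let $H$ be a subgroup, and let $X=Y/H$ have genus
$g$. We say that \textit{the double coset algebra gives complex
multiplication on} $X$ if the image of $\QQ[H\backslash G/H]$ in
$\End_{\QQ}(JX)$ contains a commutative semisimple algebra of dimension
$2g$. Two series of metacyclic groups are used in \cite{clr} to obtain
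simple Jacobians in this way. In both series $Y \ra X$ has two branch
points. The symmetric quotients of Fermat curves studied by Tafazolian
\cite{t} are further examples, with $O(\sqrt g)$ branch points. All these
curves are Fermat quotients, and one may hope that other groups give other
series. Our first result shows that they do not.\\

\noindent {\bf Theorem 1.} {\it There are absolute constants
$\varepsilon>0$ and $g_1$ with the following property. Let $G$ be any
finite group of automorphisms of a curve $Y$, let $H \subset G$, and let
$X=Y/H$ have genus $g \geq g_1$. Suppose that
\begin{enumerate}
\item the double coset algebra gives complex multiplication on $X$, and
\item the covering $Y \ra X$ has at most $\varepsilon g$ branch points.
\end{enumerate}
Then $X$ is a Fermat quotient.}

\vspace{0.4cm}

Condition (2) is automatic when $Y \ra X$ is unramified. So the theorem
applies to every torsion-free subgroup of finite index, normal or not, of a
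cocompact triangle group.

The second method is due to Streit \cite{st}; see also \cite{fgp}. For a
curve $Y$ of genus $g \geq 2$ and a subgroup $G \subset \Aut(Y)$ put
$$
N(Y,G) := \dim \big( \Sym^2 H^0(Y,\omega_Y) \big)^G .
$$
This is the dimension of the fixed locus of $G$ in the Siegel upper half
space. Streit's criterion says that $JY$ has complex multiplication if
$N(Y,G)=0$. It is the main tool on the positive side of the problem of Oort
and Wolfart \cite{w}, which asks which curves with many automorphisms have
complex multiplication. That problem was settled for hyperelliptic curves
by M\"uller and Pink \cite{mp} and studied for superelliptic curves by Obus
and Shaska \cite{os}. In both papers the examples are Fermat quotients,
apart from finitely many. For Heisenberg curves see Noulas \cite{n}. Our
second result treats all curves and all groups at once.\\

\noindent {\bf Theorem 2.} {\it There are absolute constants $c>0$ and
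$g_2$ such that the following holds.
\begin{enumerate}
\item If $Y$ has genus $g \geq g_2$ and is not a Fermat quotient, then for
every subgroup $G \subset \Aut(Y)$,
$$
N(Y,G) \geq c\, \frac{g^2}{|G|}.
$$
\item Among the curves of all genera $g \geq 2$ which satisfy Streit's
criterion, only finitely many are not Fermat quotients.
\end{enumerate}}

\vspace{0.4cm}

The exception cannot be avoided, since every abelian covering of $\PP^1$
with three branch points has $N=0$. We point out three limitations. The
proofs do not give values for the constants. We do not know whether
condition (2) of Theorem 1 can be dropped. Finally, the theorems concern
complex multiplication which is forced by a group. They do not exclude
curves of large genus which have complex multiplication for some other
reason.

Section 2 contains the Chevalley-Weil formula and a criterion for a curve
to be a Fermat quotient.

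Theorem 1 is proved in Section 3. In 3.1 we find an abelian subgroup of
bounded index in $G$, in 3.2 we use it to produce many linear characters,
and in 3.3 we twist by these characters to determine the ramification.

Theorem 2 is proved in Section 4. In 4.1 we pass from a sequence of
counterexamples to an infinite limit group. In 4.2 a computation with the
Plancherel measure shows that this group is virtually abelian. Its
representations are studied in 4.3 and 4.4, and the proof is completed in
4.5. The classification of finite simple groups is not used.

\section{Preliminaries}

\subsection{Some notation}
Curves are smooth, projective and connected over $\CC$, and representations
are complex, unitary and of finite dimension. Suppose that $\gamma$ acts on
$V$ with eigenvalues $e^{2\pi i\theta_j}$, $0 \leq \theta_j<1$. We put
$$
\age(\gamma,V) = \sum_j \theta_j, \qquad
\cod(\gamma,V) = \dim V - \dim V^{\gamma}.
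$$
The \textit{constituents} of a covering $Y/H \ra Y/G$ are the irreducible
representations $V$ of $G$ with $V^H \neq 0$. Such a $V$ has multiplicity
$\dim V^H$ in the permutation representation on $G/H$.

Both theorems are proved by considering a sequence of counterexamples. We
omit the index of the sequence and pass to subsequences freely. The word
\textit{bounded} and the symbol $o(\cdot)$ refer to this sequence, and
$a \gg b$ means that $b/a$ is bounded.

\subsection{The Chevalley-Weil formula}
Let $Y \ra B$ be a Galois covering with group $G$ and local monodromies
$\gamma_P$, where $B$ has genus $h$. For a representation $V$ put
\begin{equation} \label{mu}
\mu(V) = \dim V^G + (h-1)\dim V + \sum_P \age(\gamma_P,V).
\end{equation}
With the appropriate orientation of the $\gamma_P$, the theorem of
Chevalley-Weil \cite{cw} says that
$\mu(V)=\dim \Hom_G(V,H^0(Y,\omega_Y))$. Hence
\begin{equation} \label{r}
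r(V) := \mu(V)+\mu(V^*)
= 2\dim V^G + (2h-2)\dim V + \sum_P \cod(\gamma_P,V)
\end{equation}
equals $\dim \Hom_G(V,H^1(Y,\CC))$. By Frobenius reciprocity, $\mu$ and $r$
are invariant under induction, where for a subgroup $G_1$ they are computed
from $Y \ra Y/G_1$. If $h \geq 1$, every term of \eqref{mu} is nonnegative,
and it vanishes for $V$ if and only if it vanishes for $V^*$. So
\begin{equation} \label{pos}
h \geq 1 \text{ and } r(V)>0 \quad \Longrightarrow \quad
\mu(V)>0 \text{ and } \mu(V^*)>0.
\end{equation}

\begin{lem} \label{hecke}
The double coset algebra gives complex multiplication on $X=Y/H$ if and
only if $r(V) \leq 1$ for every constituent $V$ of $X \ra B$.
\end{lem}

\begin{proof}
We have $H^1(X,\CC)=\bigoplus_V (V^H)^{r(V)}$. The image of the double
coset algebra is semisimple, with complexification
$\bigoplus_{r(V)>0}\End(V^H)$. The largest dimension of a commutative
semisimple subalgebra is therefore $\sum_{r(V)>0}\dim V^H$, whereas
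$2g(X)=\sum_V r(V)\dim V^H$.
\end{proof}

\subsection{Fermat quotients}
The Fermat curve of degree $n$ is the maximal abelian covering of $\PP^1$
of exponent $n$ branched over $0,1,\infty$. So every abelian covering of
$\PP^1$ with at most three branch points is a Fermat quotient. We need a
slightly more general statement.

\begin{lem} \label{fermat}
Let $X \ra \PP^1$ be branched only over $0,1,\infty$, with ramification
indices at most $2$ over $1$. If all its constituents have dimension at
most $2$, then $X$ is a Fermat quotient.
\end{lem}

\begin{proof}
Write $X=Y/H$ and let $U$ be a constituent of dimension $2$. The orthogonal
projection onto a line in $U^H$, minus $\frac12$, is a nonzero
$H$-invariant endomorphism of trace zero. Hence the three-dimensional
representation on the endomorphisms of trace zero cannot be irreducible. It
contains a linear character $\eta$, which is nontrivial by Schur's lemma.
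Then $U \simeq U \otimes \eta$, so $\eta^2=1$ and $U$ is induced from a
linear character of $\ker \eta$.

Let $Z$ be the rational curve with function field
$\CC(\sqrt{x},\sqrt{1-x})$. It dominates all double coverings of $\PP^1$
branched in $\{0,1,\infty\}$. By the above, every constituent becomes on
$Z$ a sum of linear characters, each invariant under one of the three
involutions of $Z \ra \PP^1$. So a component $X'$ of the normalization of
$X \times_{\PP^1} Z$ is an abelian covering of $Z$, and its character group
$\Psi$ consists of such characters. It is branched at most at the two
points over $0$ and the two points over $\infty$.

Each of the three involutions interchanges the points of at least one of
these pairs. Hence $\Psi$ is the union of two subgroups: the characters
with equal local monodromies at the points over $0$, and those with equal
local monodromies at the points over $\infty$. One of them, say the first,
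is all of $\Psi$. Choose a coordinate $z$ on $Z$ such that the points over
$\infty$ are $z=0,\infty$ and the points over $0$ are $z=\pm1$. For some
$n$,
$$
\CC(X') \subset \CC\big(z^{1/n},(1-z^2)^{1/n}\big).
$$
This is an abelian extension of $\CC(z^2)$ with at most three branch
points.
\end{proof}

\section{Complex multiplication by double coset algebras}

Suppose that Theorem 1 is false. Then there is a sequence of coverings
$Y \ra X \ra B=Y/G$ such that $g=g(X) \ra \infty$, the covering $Y \ra X$
has $o(g)$ branch points, every constituent $V$ of $X \ra B$ satisfies
$r(V) \leq 1$, and $X$ is not a Fermat quotient. Put $n=[G:H]$.

\subsection{An abelian subgroup of bounded index}

\begin{lem} \label{jordan}
We have $2g \leq n \leq 126g$, and the genus of $B$ and the number of
branch points of $Y \ra B$ are bounded. After replacing $Y$ by a quotient,
without changing $X \ra B$, the group $G$ has an abelian normal subgroup
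$A$ of bounded index.
\end{lem}

\begin{proof}
Comparing
\begin{equation} \label{count}
2g=\sum_{r(V)=1}\dim V^H \qquad \text{and} \qquad
n=\sum_V \dim V^H \dim V
\end{equation}
gives $n \geq 2g$. Let $m_P$ be the order of $\gamma_P$ and
$\kappa=2h-2+\sum_P(1-1/m_P)$. The Hurwitz formulas for $Y \ra B$ and
$Y \ra X$ give $n\kappa=2g+o(g) \leq 3g$. Since $\kappa \geq 1/42$, we get
$n \leq 126g$. Moreover $\kappa \leq 3/2$, which bounds $h$ and the number
of branch points. In particular $G$ has a bounded number of generators.

The representations of dimension greater than $252$ contribute at most
$g/2$ to the first sum in \eqref{count}. Let $G_0$ be the intersection of
the kernels of the constituents of dimension at most $252$. Then $Y/HG_0$
has genus at least $3g/4$, so it equals $X$ by the Hurwitz formula. We
replace $Y$ by $Y/G_0$, which preserves all our hypotheses.

Now $G$ acts faithfully on a sum of representations of dimension at most
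$252$. By Jordan's theorem \cite[Theorem 14.12]{i}, each of them has
abelian image on a normal subgroup of bounded index. A group with a bounded
number of generators has only a bounded number of such subgroups. Let $A$
be their intersection.
\end{proof}

\subsection{Twisting by linear characters}

\begin{lem} \label{twist}
There are a subgroup $G_1 \supset A$ of $G$ and a group $L$ of linear
characters of $G_1$, trivial on $H_1=H \cap G_1$, such that $|L| \gg n$ and
the following holds. For every constituent $U$ of $Y/H_1 \ra Y/G_1$ we have
$$
r(U \otimes \lambda) \leq 1
$$
for all but $o(|L|)$ elements $\lambda \in L$, uniformly in $U$.
\end{lem}

\begin{proof}
We may assume that $G/A$ is a fixed group. Let $\Lambda$ be the group of
characters of $A$ which are trivial on $A \cap H$. Then
$|\Lambda| \geq n/[G:A]$, and $\Lambda$ has a bounded number of generators,
because $A$ does. For $\sigma \in G/A$ let $d(\sigma)$ be the order of the
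group $\{\psi^{\sigma}/\psi \mid \psi \in \Lambda\}$. We may assume that
each $d(\sigma)$ is constant or tends to infinity. Since
$d(\sigma\tau) \leq d(\sigma)d(\tau)$, the elements of the first kind form
a subgroup $G_1/A$. Let $e$ be a fixed common multiple of $[G:A]$ and of
the $d(\sigma)$ with $\sigma \in G_1/A$.

Let $\Ver: G_1 \ra A$ be the transfer. For $\psi \in \Lambda$ the
restriction of $(\psi \circ \Ver)^e$ to $A$ is
$\prod_{\sigma \in G_1/A}(\psi^{\sigma})^e=\psi^{e[G_1:A]}$. This is
trivial on $A \cap H$, so $(\psi \circ \Ver)^{e^2}$ is trivial on $H_1$.
Let $L$ be the group of these characters. Its restriction to $A$ has
bounded index in $\Lambda$. Hence $|L| \gg n$, and for $\sigma \notin G_1$
the order of the image of the homomorphism
$\lambda \mapsto (\lambda|_A)^{\sigma}/(\lambda|_A)$ tends to infinity.

Now $\dim U \leq [G_1:A]$, so $U|_A$ involves a bounded number of
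characters. Therefore, for all but $o(|L|)$ elements $\lambda$, the
representation $(U \otimes \lambda)|_A$ has no character in common with its
conjugate by any $\sigma \notin G_1$. For these $\lambda$ the
representation $\Ind_{G_1}^G(U \otimes \lambda)$ is irreducible by Mackey's
criterion. It has a nonzero $H$-invariant vector, because
$(U \otimes \lambda)^{H_1} \neq 0$. So it is a constituent of $X \ra B$,
and the assertion follows.
\end{proof}

\subsection{Proof of Theorem 1}
Put $X_1=Y/H_1$, $Z=Y/G_1$ and $n_1=[G_1:H_1]$. Then $|L| \leq n_1 \leq n$.
The coverings $X_1 \ra X$ and $Z \ra B$ have bounded degree. Hence
$Y \ra X_1$ has $o(n)$ branch points, and $r(U)$ is bounded for the
irreducible representations $U$ of $G_1$. We show that $X_1$ is a Fermat
quotient, which is a contradiction since $X_1$ dominates $X$. From now on
$U$ runs through the constituents of $X_1 \ra Z$, and $\gamma_P \in G_1$
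are the local monodromies of $Y \ra Z$.

If $Z$ had positive genus, then \eqref{pos} and Lemma \ref{twist} would
give $r(U \otimes \lambda)=0$ for all but $o(|L|)$ elements $\lambda$.
Since twisting by $L$ permutes the constituents and preserves their
multiplicities, this would imply
$$
2g \leq 2g(X_1)=\sum_U \dim U^{H_1} \cdot \frac{1}{|L|}
\sum_{\lambda \in L} r(U \otimes \lambda) = o(n),
$$
contradicting Lemma \ref{jordan}. So $Z=\PP^1$.

Let $S$ be the set of branch points $P$ for which the number of values
$\lambda(\gamma_P)$ tends to infinity. We may assume that this number is
bounded at the other points, and after replacing $L$ by a subgroup of
bounded index, that $L$ is unramified outside $S$. In particular
$|S| \geq 2$. For all but $o(|L|)$ elements $\lambda$, no $\gamma_P$ with
$P \in S$ has the eigenvalue $1$ on $U \otimes \lambda$. So \eqref{r} and
Lemma \ref{twist} give
\begin{equation} \label{key}
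(|S|-2)\dim U+\sum_{P \notin S}\cod(\gamma_P,U) \leq 1
\qquad \text{for all } U.
\end{equation}

Suppose first that all constituents are linear, so that $X_1 \ra Z$ is
abelian. If $|S| \geq 3$, then \eqref{key} says that $|S|=3$ and that there
are no other branch points. If $|S|=2$, there is at most one other branch
point. Indeed, a group is not the union of two proper subgroups, so for any
two branch points there is a character ramified at both. In either case
$X_1$ is a Fermat quotient.

Suppose now that some constituent is not linear. Then $|S|=2$ and $L$ is
cyclic. The linear constituents are the characters of the maximal abelian
subcovering of $X_1 \ra Z$, whose degree $\ell$ is at most $n_1/2$. Let
$m_P$ be the order of $\gamma_P$ and put $s=\sum_{P \notin S}(1-1/m_P)$. We
have $s>0$, because $G_1$ is not cyclic. All but $o(n)$ points of $X_1$
over $P$ have ramification index $m_P$. So $\cod(\gamma_P,\cdot)$ is at
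least $n_1(1-1/m_P)-o(n)$ on the permutation representation, while it is at
most $\ell(1-1/m_P)$ on the sum of the linear constituents. With
\eqref{key} we obtain
$$
(n_1-\ell)s-o(n) \;\leq \sum_{\dim U \geq 2}\dim U^{H_1}
\;\leq\; \frac{n_1-\ell}{2}-\frac12\sum_{\dim U \geq 3}\dim U^{H_1}.
$$
Since $n_1-\ell \gg n$, this forces $s=\frac12$. So there is exactly one
branch point outside $S$, and its index is $2$. Moreover the number of
constituents of dimension at least $3$ is $o(n)$.

On the other hand, $U \otimes \lambda \simeq U$ implies
$\lambda^{\dim U}=1$. So every constituent $U$ has at least
$|L|/\dim U \gg n$ different twists. Hence all constituents have dimension
at most $2$, and $X_1$ is a Fermat quotient by Lemma \ref{fermat}. \qed

\section{Streit's criterion}

Suppose that part (1) of Theorem 2 is false. Then there is a sequence of
pairs $(Y,G)$ such that $g=g(Y) \ra \infty$, the curve $Y$ is not a Fermat
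quotient, and $N=N(Y,G)=o(g^2/|G|)$.

An irreducible representation $V$ contributes $\binom{\mu(V)+1}{2}$ to $N$
if it is orthogonal, $\binom{\mu(V)}{2}$ if it is symplectic, and
$\frac12\mu(V)\mu(V^*)$ if it is not self-dual. Hence
\begin{equation} \label{MN}
M:=\sum_V \mu(V)\mu(V^*) \leq 4N+q,
\end{equation}
where $q$ is the number of symplectic $V$ with $\mu(V)=1$. Clearly
$q \leq g/2$.

\subsection{The limit group}
Let $h$ be the genus of $Y/G$ and $t$ the number of branch points of
$Y \ra Y/G$.

\begin{lem}
We may assume that $h$ and $t$ are constant. Moreover $|G| \ra \infty$ and
$N=o(|G|)$.
\end{lem}

\begin{proof}
We have $M=\mu(U)$ with $U=H^0(Y,\omega_Y)^*$. For $\gamma \neq 1$ the
Lefschetz fixed point formula gives
$\operatorname{Re}\tr(\gamma,U) \leq 1$. Since
$1-\cos 2\pi\theta \leq 2\pi\theta$, it follows that
$\age(\gamma,U) \geq (g-1)/2\pi \geq g/7$ for large $g$. So \eqref{mu} and
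\eqref{MN} give
$$
4N \geq g\Big(\frac{h+t}{7}-\frac32\Big).
$$
The Hurwitz formula gives $g \leq (h+t)|G|$. If $h+t \geq 21$, we get
$N \geq g^2/(56|G|)$. Hence eventually $h+t \leq 20$ and $g \leq 20|G|$.
\end{proof}

The groups $G$ are now quotients of one group $\Pi$, the fundamental group
of a surface of genus $h$ with $t$ punctures. By a diagonal argument we may
assume that each element of $\Pi$ is either eventually trivial or
eventually nontrivial in $G$. Let $\Gamma$ be the quotient of $\Pi$ by the
elements of the first kind. This is the limit of the $G$ in the space of
marked groups; see \cite{cg}. If $\Gamma$ is finitely presented, then $G$
is eventually a quotient of $\Gamma$. In particular $\Gamma$ is infinite.

Let $C$ be the normal subgroup of the elements of $\Gamma$ with finitely
many conjugates. If $x \notin C$, the size of the conjugacy class of $x$ in
$G$ tends to infinity, since any finite number of distinct conjugates
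eventually stay distinct.

\subsection{The limit group is virtually abelian}

\begin{prop} \label{fc}
The subgroup $C$ has finite index in $\Gamma$.
\end{prop}

\begin{proof}
Suppose that the index is infinite. We show first that $G$ has $o(|G|)$
conjugacy classes, by an argument familiar from \cite{ne}. Otherwise we may
assume that there are at least $2\delta|G|$ classes, for a fixed
$\delta>0$. Their number is $\sum_{x \in G}1/|x^G|$, so the set $D$ of
elements with at most $1/\delta$ conjugates has at least $\delta|G|$
elements. Choose more than $1/\delta$ elements $x_i \in \Gamma$ in distinct
cosets of $C$. Two of the sets $x_iD$ meet. So some $x_j^{-1}x_i \notin C$
has at most $\delta^{-2}$ conjugates in infinitely many of the $G$, which
is impossible. It follows that $q=o(|G|)$, and \eqref{MN} gives
$M=o(|G|)$.

We now prove that $M \gg |G|$. Let $\gamma_1,\ldots,\gamma_t$ be the local
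monodromies and let $k_j \leq \infty$ be the order of $\gamma_j$ in
$\Gamma/C$. The orbifold group of signature $(h;k_1,\ldots,k_t)$ has the
infinite quotient $\Gamma/C$, so
$$
\kappa:=2h-2+\sum_j(1-1/k_j) \geq 0.
$$
Either $\kappa>0$, or $\gamma_j^{k_j} \neq 1$ in $\Gamma$ for some finite
$k_j$. Otherwise the Hurwitz formula would give $g \leq 1$.

Let $\EE$ denote the mean over the irreducible representations $V$ of $G$
with the Plancherel weights $(\dim V)^2/|G|$. For a function $f$ on
$\RR/\ZZ$ and $x \in G$, let $f_V(x)$ be the mean of $f(\theta)$ over the
eigenvalues $e^{2\pi i\theta}$ of $x$ on $V$. If $x$ has order $m$, then
\begin{equation} \label{planch}
\EE\, f_V(x)=\frac1m\sum_{a=1}^{m}f(a/m), \qquad
\EE\,\Big|\frac{\tr(x,V)}{\dim V}\Big|^2=\frac{1}{|x^G|}.
\end{equation}
Write the fractional part $\langle\theta\rangle$ as
$$
\langle\theta\rangle=\frac12\Big(1-\frac1{k_j}\Big)
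+\frac{\langle k_j\theta\rangle}{k_j}+F^j(\theta),
$$
where the middle term is omitted if $k_j=\infty$. The function $F^j$ has
mean zero on every coset of $\frac1{k_j}\ZZ/\ZZ$, or on $\RR/\ZZ$ if
$k_j=\infty$. We claim that
\begin{equation} \label{small}
\EE\,|F^j_V(\gamma_j)| \ra 0.
\end{equation}
Let $f$ be a linear combination of functions $e^{2\pi il\theta}$ with
$\gamma_j^l \notin C$. Then $\EE\,|f_V(\gamma_j)| \ra 0$ by \eqref{planch}.
If $\gamma_j$ has finite order $m$ in $\Gamma$, then $F^j$ agrees with such
an $f$ on $\frac1m\ZZ/\ZZ$. Otherwise the order of $\gamma_j$ in $G$ tends
to infinity. By \eqref{planch}, $\EE\,|(F^j-f)_V(\gamma_j)|$ is then at
most a Riemann sum converging to $\int|F^j-f|$, and this integral is
arbitrarily small for a partial Fourier sum $f$ of $F^j$. This proves
\eqref{small}.

Let $w(\theta)$ be the distance from $\theta$ to $\ZZ$ and put
$$
b(V)=\frac{\kappa}{2}+\sum_{k_j<\infty}\frac{w_V(\gamma_j^{k_j})}{k_j}.
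$$
Then $b(V)=b(V^*)$. The mean of $w$ over a nontrivial finite subgroup of
$\RR/\ZZ$ is at least $2/9$, so $\EE\, b(V) \gg 1$. By \eqref{mu},
$$
\frac{\mu(V)}{\dim V} \geq b(V)+\sum_j F^j_V(\gamma_j).
$$
Applying this to $V$ and $V^*$ and using \eqref{small}, we obtain
$$
\frac{M}{|G|}=\EE\,\frac{\mu(V)\mu(V^*)}{(\dim V)^2}
\geq \Big(\EE\,\frac{\min(\mu(V),\mu(V^*))}{\dim V}\Big)^2 \gg 1,
$$
which is a contradiction.
\end{proof}

It follows that $C$ is finitely generated and that its center has finite
index. By Schur's theorem its commutator subgroup is finite. So the
elements of finite order of $C$ form a finite subgroup $R$, and
$C/R \simeq \ZZ^d$ with $d \geq 1$. An element of $\Gamma$ which acts
trivially on $C/R$ has finitely many conjugates. Hence $\Gamma/C$ acts
faithfully on $C/R$ and on the torus
$$
T=\Hom(C/R,S^1).
$$

The group $\Gamma$ is finitely presented, so $G=\Gamma/K$, where $K$
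eventually avoids any given finite set of nontrivial elements. Every
$y \notin C$ has a nontrivial commutator with one of finitely many
generators of the center of $C$, and these commutators depend only on $yC$.
So we may assume that $K \subset C$, and also that $K \cap R=1$. Then $K$
is central in $C$ and embeds in $C/R$. Put
$$
\overline{C}=C/K, \qquad Z=Y/\overline{C}.
$$
The group $\Gamma/C$ acts faithfully on $Z$. The topological type of this
action does not change along the sequence, and neither do the local
monodromies $\gamma_P \in C$ at the points $P \in Z$. Let
$$
S=\{P \in Z \mid \gamma_P \notin R\}.
$$

\subsection{The representations of $C$}
For a representation $W$ of $C$ we define $\mu(W)$ and $r(W)$ by \eqref{mu}
and \eqref{r}, with base $Z$. These are integers. They are nonnegative if
$W$ has finite image. We write $W\chi$ for $W \otimes \chi$.

Let $W$ be irreducible. The group $K$ acts on $W$ by a character, so the
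$\chi \in T$ for which $W\chi$ factors through $\overline{C}$ form a coset
of the annihilator $K^{\perp} \subset T$. We call these $\chi$
\textit{admissible}. Their number is $|\overline{C}|/|R| \gg |G|$. They
become equidistributed in $T$, because a nonzero element of $C/R$ is
eventually not in the image of $K$.

Outside a finite union of cosets of proper closed subgroups of $T$, the
following conditions hold:
\begin{itemize}
\item[(a)] $W\chi$ is nontrivial, and no $\gamma_P$ with $P \in S$ has the
eigenvalue $1$ on it;
\item[(b)] $W\chi \not\simeq (W\chi)^{\sigma}$ for
$1 \neq \sigma \in \Gamma/C$;
\item[(c)] $(W\chi)^* \not\simeq (W\chi)^{\sigma}$, unless $\sigma$ acts as
$-1$ on $T$.
\end{itemize}
For (b) and (c) it suffices to compare determinants. We call the $\chi$
outside this union \textit{generic}. Both $\mu(W\chi)$ and $\mu((W\chi)^*)$
are locally constant where (a) holds.

There is at most one element $\iota \in \Gamma/C$ acting as $-1$ on $T$.
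Suppose that it exists, and let $C^- \subset \Gamma$ be the corresponding
coset of $C$. For $y \in C^-$ the class of $y^2$ in $C/R$ is fixed by
$\iota$, so $y^2 \in R$. Moreover $y^2$ depends only on $y$ modulo a
torsion-free characteristic subgroup of finite index of the center of $C$,
since $y$ inverts such a subgroup. So we may define
$$
\nu(W)=\text{the mean of } \tr(y^2,W) \text{ over } y \in C^-.
$$
It depends only on $W|_R$. If $\iota$ does not exist we put $\nu(W)=0$.

Let $\chi$ be generic and admissible. By (b) the representation
$V=\Ind_{\overline{C}}^G W\chi$ is irreducible, and its Frobenius-Schur
indicator is $\nu(W)$. Indeed, by (c) it is self-dual only if $\iota$
exists and the representation $V'$ of $(C \cup C^-)/K$ induced from $W\chi$
is self-dual. Conversely an invariant form on $V'$ induces one with the
same symmetry on $V$. The indicator of $V'$ is the mean of $\tr(y^2,V')$
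over this group. It is the sum of $\nu(W)$ and of the indicator of $W\chi$,
and the latter vanishes by (c). We call $W$ \textit{symplectic} if
$\nu(W)=-1$. The trivial representation is not symplectic.

\begin{lem} \label{dich}
Let $W$ be irreducible and $\chi$ generic. Then either
$$
\mu(W\chi)\,\mu((W\chi)^*)=0,
$$
or $W$ is symplectic and $\mu(W\chi)=\mu((W\chi)^*)=1$. In particular
$r(W\chi)=0$ if $\nu(W)=1$, and $r(W\chi) \in \{0,2\}$ if $\nu(W)=-1$.
\end{lem}

\begin{proof}
If the first assertion fails at $\chi$, it fails in a neighborhood of
$\chi$, which contains $\gg |G|$ admissible generic characters. Comparing
determinants shows that only a bounded number of them give the same
irreducible representation $V$ of $G$. Each of these $V$ contributes at
least $\frac12$ to $N$. This contradicts $N=o(|G|)$.

If $\nu(W) \neq 0$, these $V$ are self-dual. So $\mu(W\chi)=\mu((W\chi)^*)$
for admissible generic $\chi$, and hence for all generic $\chi$. This gives
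the last assertion.
\end{proof}

\subsection{The covering $Y \ra Z$}

\begin{lem}
The curve $Z$ is rational.
\end{lem}

\begin{proof}
Suppose that $Z$ has positive genus. Applied to the trivial representation,
\eqref{pos} and Lemma \ref{dich} give $r(\chi)=0$ for generic $\chi$. So
$Z$ has genus $1$ and $S$ is empty. For any irreducible $W$ the generic
value of $r(W\chi)$ is now $r_W=\sum_P\cod(\gamma_P,W)$. For the same
reason, if $r_W>0$, then $W$ is symplectic and $r_W=2$. Such a $W$ exists,
since $Y \ra Z$ is ramified. Hence $\iota$ exists. It acts nontrivially on
the quotient $C/R$ of $H_1(Z,\ZZ)$, so it is an involution of $Z$ with four
fixed points. At a fixed point $P$, the local monodromy $y_P \in C^-$ of
$Y \ra Z/\langle\iota\rangle$ satisfies $y_P^2=\gamma_P$.

Let $r_W>0$ and replace $W$ by an admissible generic twist. Then
$V'=W \oplus y_PW$ has an invariant symplectic form, for which $W$ is
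isotropic by (c). If $\gamma_P$ acts trivially on $W$, then $y_P$ is an
involution of $V'$, and
$$
\Phi_P(v,w)=\langle v,y_Pw\rangle
$$
is a nondegenerate alternating form on $W$. As $r_W=2$, this happens for at
least two fixed points. So $\dim W$ is even.

Let $m_P$ be the order of $\gamma_P$. Evaluating on the regular
representation of $\overline{C}$, we see that $\sum_P(1-1/m_P)$ is the
Plancherel mean of $r_W/\dim W$. This quotient is at most $1$ and vanishes
for the trivial representation. So the sum is less than $1$, and $Y \ra Z$
has only one branch point, which is necessarily fixed by $\iota$. The other
three fixed points give involutions $y_1,y_2,y_3$ which generate
$(C \cup C^-)/K$.

If $r_W>0$ and $\dim W=2$, the three corresponding forms $\Phi_P$ are
proportional. Then the generators $y_1y_2$ and $y_2y_3$ of $\overline{C}$
act on $W$ by scalars, which is absurd. Hence $r_W/\dim W \leq \frac12$ for
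all $W$, and $\sum_P(1-1/m_P)<\frac12$. This is impossible for a ramified
covering.
\end{proof}

The $\gamma_P$ therefore generate $C$ and have product $1$. In particular
$|S| \geq 2$. For an irreducible $W$ the generic value of $r(W\chi)$ is
$$
r_W:=(|S|-2)\dim W+\sum_{P \notin S}\cod(\gamma_P,W),
$$
and $r(W\chi) \leq r_W$ for all $\chi$. The next proof combines a count of
jumps, similar to the interlacing argument of Beukers and Heckman
\cite{bh}, with Scott's inequality \cite{sc} for $\End(W)$.

\begin{prop} \label{rankone}
We have $|S| \leq 3$, and $r_W \leq 1$ for every irreducible $W$ which is
not symplectic.
\end{prop}

\begin{proof}
Choose a homomorphism $\beta: C \ra \ZZ$ such that
$b_P=\beta(\gamma_P) \neq 0$ for all $P \in S$, and put
$\chi_s=e^{2\pi is\beta}$. Note that $\sum b_P=0$. Let $W$ be irreducible
of dimension $n$ and not symplectic. After a twist it has finite image. By
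Lemma \ref{dich} and local constancy, the step function
$f(s)=\mu(W\chi_s)$ on $\RR/\ZZ$ takes only the values $0$ and $r_W$
outside a finite set of rational points.

First let $W$ be trivial, so that $r_W=|S|-2$. For small $s>0$ the number
of negative $b_P$ is $f(s)+1$. After changing the sign of $\beta$ if
necessary, exactly one $b_P$ is negative, say $b_{\infty}$. If
$|S| \geq 3$, the other $b_P$ are smaller than $|b_{\infty}|$. So $f(s)=1$
for $s$ slightly larger than $1/|b_{\infty}|$, and $|S|=3$.

Now let $W$ be as above with $r_W>0$. The mean value of $f$ is
$$
\frac{|S|-2}{2}\,n+\sum_{P \notin S}\age(\gamma_P,W),
$$
which lies strictly between $0$ and $r_W$. Hence $f$ has an upward jump of
size $r_W$. Let $n_P(s)$ be the multiplicity of the eigenvalue $1$ of
$\gamma_P$ on $W\chi_s$. The jump of $f$ at $s$ is
$n_{\infty}(s)-\sum_{P \in S \setminus \{\infty\}}n_P(s) \leq n$.

If $|S|=3$, then $r_W \geq n$. So $r_W=n$, the $\gamma_P$ with $P \notin S$
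act trivially, and $\gamma_{\infty}$ acts by a scalar. The image of $C$ is
then abelian, and $r_W=n=1$.

Let $S=\{0,\infty\}$. At a rational point $s$ we have
$$
0 \leq \mu(W\chi_s)=f(s^-)-n_0(s), \qquad
0 \leq \mu((W\chi_s)^*)=r_W-f(s^-)-n_{\infty}(s).
$$
As $f(s^-) \in \{0,r_W\}$, one of the numbers $n_0(s)$, $n_{\infty}(s)$
vanishes. The other is the size of the jump, so it is $0$ or $r_W$. Thus
all eigenspaces of $\gamma_0$ and of $\gamma_{\infty}$ on $W$ have
dimension $r_W$, and $\cod(\gamma_P,\End W)=n^2-nr_W$ for $P \in S$. For
$P \notin S$ put $c_P=\cod(\gamma_P,W)$. Then
$$
\cod(\gamma_P,\End W) \leq n^2-(n-c_P)^2-c_P \leq 2(n-1)c_P.
$$
Since $\sum c_P=r_W$, formula \eqref{r} gives
$$
0 \leq r(\End W) \leq 2-2n^2+2(n^2-nr_W)+2(n-1)r_W=2-2r_W.
$$
Hence $r_W \leq 1$.
\end{proof}

\subsection{Proof of Theorem 2}
If $r_W \leq 1$ for all $W$, then Lemma \ref{hecke} and Theorem 1 apply to
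the group $\overline{C}$ and its trivial subgroup. So $Y$ is eventually a
Fermat quotient, contrary to our assumption.

By Lemma \ref{dich} and Proposition \ref{rankone} there is therefore a
symplectic $W_0$ with $r_{W_0}=2$. In particular $\iota$ exists. It
permutes $S$ without fixed points, because $\gamma_P \in R$ at a fixed
point $P$. Hence $|S|=2$, and we can choose a coordinate $x$ on $Z$ with
$S=\{0,\infty\}$ and $\iota(x)=1/x$.

The quotient of $C$ by the normal closure of the $\gamma_P$ with
$P \notin S$ is cyclic and infinite. So this normal closure is $R$, and
$C/R \simeq \ZZ$. In particular $r_W=0$ only for the twists of the trivial
representation. By Clifford theory for a cyclic quotient
\cite[Chapters 6 and 11]{i}, the restriction $W|_R$ is the sum, with
multiplicity one, of a $C$-orbit of irreducible representations of $R$, and
each orbit arises from exactly one $W$ up to twist. Let $a_W$ be the
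dimension of the members of this orbit. Then the regular representation of
$R$ is $\bigoplus_W (W|_R)^{a_W}$, where $W$ runs through the irreducible
representations of $C$ up to twist. It follows that
\begin{align}
\sum_W a_W\,\nu(W) &= |R|\cdot p, \label{one}\\
\sum_W a_W\,(r_W-\dim W) &=
|R|\Big(\sum_{P \notin S}\big(1-\tfrac{1}{m_P}\big)-1\Big), \label{two}
\end{align}
where $p$ is the proportion of the $y \in C^-$ with $y^2=1$, and $m_P$ is
the order of $\gamma_P$.

By Lemma \ref{dich} the only positive term on the left of \eqref{one} is
the term $1$ of the trivial representation. Hence $W_0$ is the only
symplectic representation up to twist, $a_{W_0}=1$, and $p=0$. The elements
$\gamma_1$ and $\gamma_{-1}$ are squares of elements of $C^-$, so they are
nontrivial. Thus the right hand side of \eqref{two} is nonnegative.

On the left of \eqref{two}, the trivial representation contributes $-1$,
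the representation $W_0$ contributes $2-\dim W_0$, and every other $W$
contributes $a_W(1-\dim W)$. So all $W$ have dimension $1$ and both sides
vanish. This means that $Y \ra Z$ is abelian and branched only over
$0,\infty,1,-1$, with index $2$ over $\pm1$. Its composition with
$x \mapsto x^2$ satisfies the hypotheses of Lemma \ref{fermat}. Hence $Y$
is a Fermat quotient. This contradiction proves (1).

For (2) it remains to see that only finitely many curves of a given genus
satisfy Streit's criterion. If $N(Y,G)=0$, then by Torelli's theorem the
pair $(Y,G)$ has no deformations. So $Y \ra Y/G$ is a covering of $\PP^1$
with three branch points, of degree at most $84(g-1)$. There are only
finitely many of these. \qed

\begin{thebibliography}{99}

\bibitem{bh} F. Beukers, G. Heckman: \textit{Monodromy for the
hypergeometric function ${}_nF_{n-1}$}. Invent. Math. 95 (1989), 325--354.

\bibitem{clr} A. Carocca, H. Lange, R. E. Rodr\'{\i}guez: \textit{Jacobians
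with complex multiplication}. Trans. Amer. Math. Soc. 363 (2011),
6159--6175.

\bibitem{cg} C. Champetier, V. Guirardel: \textit{Limit groups as limits of
free groups}. Israel J. Math. 146 (2005), 1--75.

\bibitem{ch} J. Chen: \textit{On the Coleman-Oort conjecture}.
arXiv:2612.29287.

\bibitem{cw} C. Chevalley, A. Weil: \textit{\"Uber das Verhalten der
Integrale 1. Gattung bei Automorphismen des Funktionenk\"orpers}. Abh.
Math. Sem. Univ. Hamburg 10 (1934), 358--361.

\bibitem{e} J. S. Ellenberg: \textit{Endomorphism algebras of Jacobians}.
Adv. Math. 162 (2001), 243--271.

\bibitem{fgp} P. Frediani, A. Ghigi, M. Penegini: \textit{Shimura varieties
in the Torelli locus via Galois coverings}. Int. Math. Res. Not. (2015),
10595--10623.

\bibitem{i} I. M. Isaacs: \textit{Character theory of finite groups}.
Academic Press, New York, 1976.

\bibitem{mo} B. Moonen, F. Oort: \textit{The Torelli locus and special
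subvarieties}. Handbook of Moduli II, International Press, 2013, 549--594.

\bibitem{mp} N. M\"uller, R. Pink: \textit{Hyperelliptic curves with many
automorphisms}. arXiv:1711.06599.

\bibitem{ne} P. M. Neumann: \textit{Two combinatorial problems in group
theory}. Bull. London Math. Soc. 21 (1989), 456--458.

\bibitem{n} D. Noulas: \textit{On periods and Jacobians of Heisenberg
curves}. arXiv:2606.07315.

\bibitem{os} A. Obus, T. Shaska: \textit{Superelliptic curves with many
automorphisms and CM Jacobians}. arXiv:2006.12685.

\bibitem{sc} L. L. Scott: \textit{Matrices and cohomology}. Ann. of Math.
105 (1977), 473--492.

\bibitem{st} M. Streit: \textit{Period matrices and representation theory}.
Abh. Math. Sem. Univ. Hamburg 71 (2001), 279--290.

\bibitem{t} S. Tafazolian: \textit{Fermat quotients with CM Jacobians and
trivial automorphism group}. arXiv:2611.08176.

\bibitem{w} J. Wolfart: \textit{Triangle groups and Jacobians of CM type}.
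Manuscript, Frankfurt, 2000.

\end{thebibliography}

\end{document}
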